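\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ma}{\mathcal{A}}
\newcommand{\mb}{\mathcal{B}}
\newcommand{\me}{\mathcal{E}}
\newcommand{\pr}[2]{\langle {#1},{#2}\rangle}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\gen}{span}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{On right ideals of Fell bundles and amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Abadie and Mart\'\i\ P\'erez
on Morita equivalence and amenability for two Fell bundles linked by a
right ideal. It uses only an explicit approximate unit of the unit
fiber, the GNS construction, and the boundedness of right convolution.
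\end{abstract}
\maketitle

In \cite{am}, Abadie and Mart\'\i\ P\'erez showed that a suitable
right ideal $\me$ of a Fell bundle $\mb$ yields a Morita equivalence
between the full cross-sectional algebras of $\mb$ and of a sub-Fell
bundle $\ma\subseteq\me$, and that $\ma$ is amenable exactly when
$\mb$ is. Their proof completes $L^1(\me)$ to two Hilbert modules and
compares them through an algebra of compact operators. It relies on
the Fell--Doran theorem on extending representations from *-ideals, on
Zettl's work on ternary rings \cite{z}, and on results of \cite{env}
about $L^1(\me)$ and about reduced algebras. Abadie and Ferraro refined
the theorem in \cite{trings} by developing a theory of $C^*$-seminorms
on ternary rings, and in \cite{af} they treated general equivalences
of Fell bundles. The central point is that $C^*(\ma)$ embeds in
$C^*(\mb)$. For hereditary subbundles this is found in
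\cite[Chapter~21]{exel} when the group is discrete, and in
\cite[Theorem~4.3]{af} in general; hereditary subbundles over groupoids
are studied in \cite[Section~7]{bhm}.

The purpose of this note is to prove the whole theorem directly, with
no appeal to any of these results. We build no auxiliary module or
bundle. For a self-adjoint $h\in L^1(\ma)$, the compression
$g\mapsto h*g*h$ carries states of $C^*(\ma)$ back to positive
functionals on $L^1(\mb)$, and evaluating these at $h$ itself gives
\[
\norm{h}_\ma^3\leq\norm{h}_\ma^2\,\norm{h}_\mb .
\]
So the two maximal norms agree, and the rest takes place inside
$C^*(\mb)$.

Only the arrangement of the argument is offered as new. The approximate
unit is the classical one of \cite[1.7.2]{dix} and
\cite[Theorem~2.1]{brown}, and approximate units for Hilbert bundles
appear in \cite[Section~2]{af}. Deducing positivity and fullness from
an approximate unit made of inner products is a device of Rieffel and
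Green (see \cite{green}). The compression is a generalized conditional
expectation in the spirit of \cite{rieffel}, and positive functionals
are used to compare maximal norms, for bundles with a conditional
expectation, in \cite[Theorem~3.4]{cond}. Our last step recovers what
we need of \cite[Proposition~3.2]{env} from the familiar fact that left
and right convolutions commute.

Let us fix the notation, for which \cite{fd} is the general reference.
Let $\mb=(B_t)_{t\in G}$ be a Fell bundle over a locally compact group
$G$, with unit $e$, left Haar measure $dr$ and modular function
$\Delta$. No saturation or separability is assumed. The compactly
supported continuous sections form a *-algebra $C_c(\mb)$, with
$(f*g)(s)=\int f(r)g(r^{-1}s)\,dr$ and
$f^*(s)=\Delta(s)^{-1}f(s^{-1})^*$, so that
\begin{equation}\label{eq:conv}
(f^**g)(s)=\int_G f(r)^*g(rs)\,dr .
\end{equation}
Its completion for $\norm{f}_1=\int\norm{f(r)}\,dr$ is $L^1(\mb)$. The
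enveloping $C^*$-algebra of $L^1(\mb)$ is $C^*(\mb)$, whose norm we
write $\norm{\ }_\mb$. The completion of $C_c(\mb)$ for the inner
product $\pr{f}{g}=\int f(r)^*g(r)\,dr$ is the Hilbert $B_e$-module
$L^2(\mb)$, with norm $\norm{\ }_2$. The regular representation
$\Lambda_\mb$ of $C^*(\mb)$ on $L^2(\mb)$ is determined by
$\Lambda_\mb(f)g=f*g$ for $f,g\in C_c(\mb)$, and $\mb$ is called
amenable if $\Lambda_\mb$ is injective.

Finally, let $\psi$ be a continuous positive functional on the
unitization $L^1(\mb)^\sim$. The GNS construction \cite[2.4.4]{dix}
gives a unital *-representation $\pi$ on a Hilbert space and a vector
$v$ with $\psi(g)=\pr{v}{\pi(g)v}$. Therefore
\begin{equation}\label{eq:gns}
|\psi(g)|\leq\psi(1)\,\norm{g}_\mb,\qquad\forall g\in L^1(\mb).
\end{equation}

\section{Amenability of Fell bundles}

As in \cite{env}, a sub-Banach bundle $\me=(E_t)_{t\in G}$ of $\mb$ is
called a right ideal if $\me\mb\subseteq\me$. The following is
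\cite[Theorem~1.1]{am}. We ask for density only in the unit fiber,
rather than in every fiber. We also write out the hypothesis
$\me\me^*\subseteq\ma$. It is missing from the statement in the arXiv
version of \cite{am}, but it is used in the first sentence of the proof
given there, and the statement is false without it
(Remark~\ref{rem:hyp}).

\begin{thm}\label{thm:main}
Suppose that $\ma$ is a sub-Fell bundle and $\me$ a right ideal of the
Fell bundle $\mb$, that $\ma\subseteq\me$ and $\me\me^*\subseteq\ma$,
and that $\gen(\me^*\me\cap B_e)$ is dense in $B_e$. Then $C^*(\ma)$ is
the closure of $L^1(\ma)$ in $C^*(\mb)$, and the closure $C^*(\me)$ of
$L^1(\me)$ in $C^*(\mb)$ is a Morita equivalence bimodule between
$C^*(\ma)$ and $C^*(\mb)$, with the operations inherited from
$C^*(\mb)$. Furthermore, $\ma$ is amenable if and only if $\mb$ is.
\end{thm}

\begin{proof}
The fibers of $\ma$ and $\me$ are closed subspaces, so the hypotheses
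give the inclusions
\begin{equation}\label{eq:incl}
C_c(\ma)\subseteq C_c(\me),\qquad
C_c(\me)*C_c(\mb)\subseteq C_c(\me),\qquad
C_c(\me)*C_c(\me)^*\subseteq C_c(\ma).
\end{equation}
These pass to the closures, both in $L^1(\mb)$ and in $C^*(\mb)$.

\smallskip\noindent\emph{Step 1: sums of squares.}
For a finite set $F\subseteq\me$ and $\epsilon>0$ put, in the
unitization of $B_e$,
\[
c=\sum_{y\in F}y^*y,\qquad d=(c+\epsilon)^{-1/2},\qquad
u=dcd=\sum_{z}z^*z,
\]
where $z$ runs through the family $(yd)_{y\in F}$ of elements of $\me$.
Limits will be taken as $F$ increases and $\epsilon\to0$. We have
$0\leq u\leq1$ and, for $y\in F$,
\[
\norm{(1-u)y^*}^2\leq\norm{(1-u)c(1-u)}
=\norm{\epsilon^2c(c+\epsilon)^{-2}}\leq\epsilon .
\]
Thus $ub\to b$ for $b\in\me^*\me\cap B_e$. By density this holds for
all $b\in B_e$, uniformly on compact sets.

For $z\in B_t$ and $g\in C_c(\mb)$ define $zg\in C_c(\mb)$ by
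$(zg)(s)=z\,g(t^{-1}s)$. Since
$\norm{(1-u)g(s)}^2\leq\norm{(1-u)g(s)g(s)^*}$ and the elements
$g(s)g(s)^*$ form a compact subset of $B_e$, we get $ug\to g$
uniformly, hence in $L^1(\mb)$. By \eqref{eq:conv} and left invariance,
$g^**(z^*zg)=(zg)^**(zg)$. Therefore
\begin{equation}\label{eq:squares}
g^**g=\lim g^**(ug)=\lim\sum_z(zg)^**(zg)\qquad\text{in }L^1(\mb).
\end{equation}
Here $zg\in C_c(\me)$, because $\me\mb\subseteq\me$. If $g=\xi^*$ with
$\xi\in C_c(\me)$, then even $zg\in C_c(\ma)$, because
$\me\me^*\subseteq\ma$, and so \eqref{eq:squares} is a limit in
$L^1(\ma)$. We conclude, by polarization in the first case and by
continuity in the second, that:
\begin{itemize}
\item[(a)] the closed span of $C_c(\me)^**C_c(\me)$ in $C^*(\mb)$
contains $C_c(\mb)^**C_c(\mb)$, so it is all of $C^*(\mb)$;
\item[(b)] $\xi*\xi^*$ is positive in $C^*(\ma)$, for every
$\xi\in L^1(\me)$.
\end{itemize}

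\smallskip\noindent\emph{Step 2: the maximal norms agree.}
Representations of $L^1(\mb)$ restrict to $L^1(\ma)$, so
$\norm{\ }_\mb\leq\norm{\ }_\ma$ on $L^1(\ma)$. By the $C^*$-identity
it suffices to prove the reverse inequality for a self-adjoint
$h\in L^1(\ma)$. If $g\in L^1(\mb)^\sim$, then $h*g\in L^1(\me)$ and
$h*g*h\in L^1(\ma)$ by \eqref{eq:incl}. So each state $\phi$ of
$C^*(\ma)$ defines a continuous functional $\psi(g)=\phi(h*g*h)$ on
$L^1(\mb)^\sim$. It is positive, since
$\psi(g*g^*)=\phi\big((h*g)*(h*g)^*\big)\geq0$ by (b). Now
\eqref{eq:gns} gives
\[
|\phi(h^3)|=|\psi(h)|\leq\psi(1)\,\norm{h}_\mb
\leq\norm{h}_\ma^2\,\norm{h}_\mb .
\]
The supremum of the left side over all $\phi$ is $\norm{h}_\ma^3$.
Hence $\norm{h}_\ma\leq\norm{h}_\mb$, and $C^*(\ma)$ is the closure of
$L^1(\ma)$ in $C^*(\mb)$.

\smallskip\noindent\emph{Step 3: the bimodule.}
Let $R=C^*(\me)$. By \eqref{eq:incl} and Step~2, $R$ is a closed right
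ideal of $C^*(\mb)$ with $RR^*\subseteq C^*(\ma)\subseteq R$. So $R$ is
a Hilbert $C^*(\ma)$--$C^*(\mb)$-bimodule under multiplication, with
inner products $xy^*$ and $x^*y$. It is full on the left because it
contains $C^*(\ma)$, and full on the right by (a).

\smallskip\noindent\emph{Step 4: amenability.}
For $g\in C_c(\mb)$, the map $\zeta\mapsto\zeta*g$ extends to a bounded
linear map $\rho_g$ on $L^2(\mb)$. Indeed, for $\zeta\in C_c(\mb)$ put
$\zeta_r(s)=\zeta(sr)g(r^{-1})$. Then
\[
(\zeta*g)(s)=\int_G\zeta_r(s)\,dr,\qquad
\pr{\zeta_r}{\zeta_r}
=\Delta(r)^{-1}g(r^{-1})^*\pr{\zeta}{\zeta}\,g(r^{-1}).
\]
By Fubini's theorem
$\pr{\zeta*g}{\zeta*g}=\int\pr{\zeta*g}{\zeta_r}\,dr$, so the
Cauchy--Schwarz inequality gives
$\norm{\zeta*g}_2\leq
\norm{\zeta}_2\int\Delta(r)^{-1/2}\norm{g(r^{-1})}\,dr$.

Regard $L^2(\ma)$ as a closed subspace of $L^2(\mb)$. For
$x\in C^*(\ma)$, $f\in C_c(\ma)$ and $g\in C_c(\mb)$ we have
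\[
\Lambda_\mb(x)f=\Lambda_\ma(x)f,\qquad
\Lambda_\mb(xf)g=\rho_g\big(\Lambda_\ma(x)f\big),
\]
since both identities are clear for $x\in C_c(\ma)$ and all the terms
are continuous in $x$. By the first, $\Lambda_\mb(x)=0$ implies
$\Lambda_\ma(x)=0$. By the second, $\Lambda_\ma(x)=0$ implies
$\Lambda_\mb(xf)=0$ for all $f\in C_c(\ma)$, and letting $f\to x^*$ we
get $\Lambda_\mb(x)=0$. Thus
\[
\ker\Lambda_\ma=C^*(\ma)\cap\ker\Lambda_\mb .
\]
In particular $\ma$ is amenable if $\mb$ is. Conversely, let $\ma$ be
amenable and $x\in\ker\Lambda_\mb$. Then
$RxR^*\subseteq C^*(\ma)\cap\ker\Lambda_\mb=0$. Hence $R^*R\,x\,R^*R=0$,
and $x=0$ by (a).
\end{proof}

\begin{rem}\label{rem:hyp}
To see that $\me\me^*\subseteq\ma$ cannot be omitted, let $G$ be the
free group on two generators and $\me=\mb=G\times\C$. Let $\ma$ have
fiber $\C$ over $e$ and $0$ elsewhere. All the other hypotheses hold,
with density in every fiber. However $\ma$ is amenable and $\mb$ is
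not, and $C^*(\ma)=\C$ is not Morita equivalent to the non-simple
algebra $C^*(\mb)=C^*(G)$.
\end{rem}

\begin{rem}
Statement (b) is also needed in \cite{am}, where $L^1(\me)$ is
completed to a Hilbert $C^*(\ma)$-module. It is not a formal
consequence of \eqref{eq:incl} and fullness. For instance, give
$M_2(\C)$ the involution for which $e_{11}$ and $e_{22}$ are
self-adjoint and $e_{12}^*=-e_{21}$. The corner $\C e_{11}$ and the
first row satisfy the analogous algebraic relations, but
$e_{12}e_{12}^*=-e_{11}$. The enveloping $C^*$-algebra of the corner is
$\C$, while that of the whole algebra is zero.
\end{rem}

\section{Enveloping actions}

We end with the case that motivated the theorem in \cite{am}, where the
hypothesis $\me\me^*\subseteq\ma$ holds automatically. Let $\beta$ be a
continuous action of $G$ on a $C^*$-algebra $B$, and let $A$ be a
closed ideal of $B$ whose translates span a dense subspace. Then
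$\beta$ is an enveloping action of its restriction $\alpha$ to $A$,
which is the partial action with domains $D_t=A\cap\beta_t(A)$. The
Fell bundle $\mb_\beta=G\times B$ has operations
$(r,a)(s,b)=(rs,a\beta_r(b))$ and
$(r,a)^*=(r^{-1},\beta_{r^{-1}}(a^*))$, and
$\mb_\alpha=\{(t,a):a\in D_t\}$ is a sub-Fell bundle of it. Full
crossed products and amenability of $\alpha$ and $\beta$ are defined
through these bundles.

\begin{cor}[\cite{am}]
The full crossed products $A\rtimes_\alpha G$ and $B\rtimes_\beta G$
are Morita equivalent, and $\alpha$ is amenable exactly when $\beta$
is.
\end{cor}

\begin{proof}
The bundle $\me=G\times A$ is a right ideal of $\mb_\beta$ containing
$\mb_\alpha$. For $a,b\in A$ we have
\[
(r,a)(s,b)^*=\big(rs^{-1},a\beta_{rs^{-1}}(b^*)\big)\in\mb_\alpha,
\qquad
(r,a)^*(r,b)=\big(e,\beta_{r^{-1}}(a^*b)\big).
\]
The elements $\beta_{r^{-1}}(a^*b)$ span a dense subspace of $B$, so
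Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
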